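\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\newcommand{\C}{\mathbb C}
\newcommand{\Ds}{\Delta_{\rm sing}}
\newcommand{\Dh}{\Delta_{\rm hol}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Zero modes and determinants of singular Laplacians\\ on polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Kokotov and Lagota conjectured that on a generic polyhedral surface of genus two with one conical point the maximal singular Laplacian has only constant zero modes. We prove this for every genus and all conical angles. The statement holds on each fixed Riemann surface, and also in each connected component of each stratum of Abelian differentials. We extend their comparison formulas for determinants to all polyhedral surfaces, with no hypothesis on the kernels. In their genus two setting we show that the possible dimensions of the kernel are exactly $1,2,3$ and $4$.

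\section{Introduction}

If a polyhedral surface $X$ has a conical angle greater than $2\pi$, then some harmonic functions with poles at the vertices are square integrable. Which of them are zero modes of the Laplacian depends on the self-adjoint extension. The Friedrichs extension $\Delta_F$ admits no poles. The holomorphic extension $\Dh$ has meromorphic zero modes, which are counted by the Riemann--Roch theorem. The maximal singular extension $\Ds$ admits all square integrable poles and forbids the corresponding decreasing terms. Its kernel is governed by a Hermitian matrix $T(0)$, a block of the $S$-matrix at zero. This matrix is in general indefinite, and there is no obvious reason for it to be invertible.

Hillairet and Kokotov \cite{HK1} expressed the ratio of the $\zeta$-regularized determinants of two extensions through the $S$-matrix. In \cite{HK2} they made this explicit for $\Dh$ when all the angles equal $4\pi$. Kokotov and Lagota \cite{KL} computed the $S$-matrix at zero and studied surfaces of genus two with one conical point. Their Theorem 1 compares the determinants of $\Ds$ and $\Dh$ with that of $\Delta_F$, provided that the kernels are one-dimensional. They conjectured that this hypothesis is generically true for $\Ds$, that is, that $\det T(0)\ne0$ generically. They also found one very symmetric surface with $\dim\Ker\Ds=3$. More recently, Liou \cite{Liou} obtained comparison formulas in terms of Weyl functions for conic metrics whose angles are multiples of $2\pi$. We know of no previous proof of the conjecture.

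The first part of this paper deals with arbitrary polyhedral surfaces. In Section 2 we evaluate the general formula of \cite{HK1} for $\Ds$ and $\Dh$, whatever their kernels (Theorem \ref{t1}). This also corrects a numerical constant of \cite{KL}. Section 3 contains the main result, Theorem \ref{t2}: \emph{for every compact Riemann surface and every admissible set of conical angles, $\Ker\Ds$ consists of the constants for a generic position of the conical points; the same is true for a generic translation surface in any connected component of any stratum.} The proof rests on the strict monotonicity of the even and odd parts of $T(0)$ on surfaces with a mirror symmetry. In positive genus this is combined with analytic continuation in the position of one vertex.

The second part, Section 4, returns to genus two with one conical point. We prove the sharp bound $\dim\Ker\Ds\le4$ and determine the kernel's dimension whenever the conical point is a Weierstrass point (Theorem \ref{t3}). The example of \cite{KL} turns out to lie in a complex two-parameter family of surfaces with $\dim\Ker\Ds\ge3$, so that symmetry is not needed for this effect. The Appendix constructs the symmetric translation surfaces used in Section 3.

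\section{The $S$-matrix at zero and comparison formulas for arbitrary polyhedral surfaces}

\subsection{Three self-adjoint extensions}

Let $X$ be a compact Riemann surface of genus $g$, and let $P_1,\dots,P_M$ be distinct points of $X$. Let $b_k>-1$ be nonzero numbers with $\sum b_k=2g-2$, and put $B_k=b_k+1$. By \cite{Tr} there is a flat conformal metric with angles $2\pi B_k$ at $P_k$, unique up to a constant factor. In a distinguished local parameter $\zeta_k$ at $P_k$ it equals $B_k^2|\zeta_k|^{2b_k}|d\zeta_k|^2$. Put
\[
n_k=\lceil b_k\rceil,\qquad N=\sum n_k .
\]
We assume $N\ge1$, since otherwise the three extensions below coincide. Coordinates in $\C^N$ are numbered by the pairs $(k,m)$ with $1\le m\le n_k$.

Let $\Delta\ge0$ be the Laplacian on $C_0^\infty(X\setminus\{P_k\})$. Modulo the domain of the closure of $\Delta$, a function $u\in\mathcal D(\Delta^*)$ has near $P_k$ the form
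\[
\ell_k\log|\zeta_k|+c_k+\sum_{m=1}^{n_k}\frac{1}{\sqrt{4\pi m}}
\Big(\mathfrak H_{km}\zeta_k^{-m}+\mathfrak A_{km}\bar\zeta_k^{-m}+\mathfrak h_{km}\zeta_k^{m}+\mathfrak a_{km}\bar\zeta_k^{m}\Big)
\]
(see \cite[\S2.2.1]{KL}). From now on we only consider functions with all $\ell_k=0$. Set $\Gamma_-u=(\mathfrak H,\mathfrak A)$ and $\Gamma_+u=(\mathfrak a,\mathfrak h)$; these are vectors in $\C^{2N}$. Green's formula reads
\begin{equation}\label{green}
\langle\Delta^*u,w\rangle-\langle u,\Delta^*w\rangle=\langle\Gamma_+u,\Gamma_-w\rangle-\langle\Gamma_-u,\Gamma_+w\rangle .
\end{equation}
The three extensions are defined by the conditions
\[
\Delta_F:\ \Gamma_-u=0,\qquad \Ds:\ \Gamma_+u=0,\qquad \Dh:\ \mathfrak A=\mathfrak a=0 .
\]

For $x\in\C^{2N}$ and $\lambda$ outside the spectrum of $\Delta_F$, let $G_x(\lambda)$ be the solution of $\Delta^*u=\lambda u$ with $\Gamma_-u=x$. Define
\[
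T(\lambda)x=\Gamma_+G_x(\lambda).
\]
We write $T_{\rm sing}=T$, and $T_{\rm hol}$ for the upper left $N\times N$ block of $T$, which sends $\mathfrak H$ to $\mathfrak a$. In the setting of \cite[\S3]{KL}, these matrices have the same determinants as the matrices called $T$ and $P$ there.

Both $G_x$ and $T$ are holomorphic at $\lambda=0$ \cite[Proposition 1]{KL}. Taking $w=1$ in \eqref{green} shows that $G_x(\lambda)$ has mean zero. Taking $u=G_x(\lambda)$ and $w=G_y(\mu)$ with real $\lambda,\mu$ shows that $T(0)$ is Hermitian and that
\begin{equation}\label{gram}
\langle T'(0)x,y\rangle=\langle G_x(0),G_y(0)\rangle .
\end{equation}
Since $\Ker\Delta_F=\C$, every element of $\Ker\Delta^*$ without logarithmic terms is $G_x(0)+{\rm const}$. Therefore
\begin{equation}\label{ker}
\Ker\Delta_\sharp=\C\oplus\{G_x(0):x\in\Ker T_\sharp(0)\},\qquad \sharp={\rm sing},\ {\rm hol},
\end{equation}
where in the holomorphic case $\mathfrak H$ is identified with $(\mathfrak H,0)$.

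\subsection{Explicit expression for $T(0)$}

Let $v_1,\dots,v_g$ be a basis of holomorphic differentials, orthonormal for $\frac i2\int v\wedge\bar w$. Let $\cS$ be the Schiffer bidifferential (see \cite[\S2]{KL}). It is symmetric, its only singularity is $dz\,dw/(z-w)^2$ on the diagonal, and for each $z$ the one-form
\begin{equation}\label{theta}
\Theta(z,\cdot)=\cS(z,\cdot)+\pi\sum_i v_i(z)\,\overline{v_i}
\end{equation}
has zero periods. Introduce the Taylor coefficients
\[
v_i=\sum_{m\ge1}v_{i,km}\zeta_k^{m-1}d\zeta_k,\qquad
\frac{\cS}{d\zeta_k\,d\zeta_l'}-\frac{\delta_{kl}}{(\zeta_k-\zeta'_l)^2}=\sum_{m,j\ge1}s_{km,lj}\,\zeta_k^{m-1}\zeta_l'^{\,j-1}.
\]
Define an $N\times g$ matrix $V$ and a symmetric $N\times N$ matrix $\Sigma$ by
\[
V_{km,i}=\sqrt{\pi/m}\;v_{i,km},\qquad \Sigma_{km,lj}=s_{km,lj}/\sqrt{mj}.
\]
Formula \eqref{T0} below is the matrix form of computations made in \cite{HK1,HK2,KL}.

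\begin{prop}\label{p1}
One has
\begin{equation}\label{T0}
T(0)=-\begin{pmatrix}\bar VV^t&\bar\Sigma\\ \Sigma&VV^*\end{pmatrix}.
\end{equation}
The rank of $V$ is $g-1$ if the metric is $|\omega|^2$ for a holomorphic differential $\omega$, and is $g$ otherwise. Moreover,
\begin{equation}\label{bound}
\dim\Ker\Dh=N+1-\rank V,\qquad \dim\Ker\Ds\le 2N+1-\rank V .
\end{equation}
\end{prop}

\begin{proof}
Expand $-\Theta(z,\cdot)$ in $z=\zeta_l$ and take the coefficient of $\zeta_l^{j-1}d\zeta_l$. Since $(z-w)^{-2}=\sum jz^{j-1}w^{-j-1}$, the result is the differential of a harmonic function whose only singularity is $\zeta_l^{-j}$. The coefficient of $\zeta_k^m$ in this function is $-s_{km,lj}/m$. The coefficient of $\bar\zeta_k^m$ is $-\frac\pi m\sum_iv_{i,lj}\overline{v_{i,km}}$. This gives the first block column of \eqref{T0}, and complex conjugation gives the second.

The kernel of $V$ consists of the holomorphic differentials with divisor at least $\sum n_kP_k$. As $n_k\ge b_k$ and $\sum b_k=2g-2$, such an $\omega\neq0$ exists exactly when $\sum b_kP_k$ is its divisor. In that case the metric is proportional to $|\omega|^2$. Finally, $\rank T(0)\ge\rank T_{\rm hol}(0)=\rank V$, and \eqref{bound} follows from \eqref{ker}.
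\end{proof}

The matrices $V$, $\Sigma$, $T(0)$ make sense for arbitrary local parameters $\zeta_k$ and arbitrary orders $n_k$. In this generality $T(0)$ still sends the singular coefficients of a harmonic function to its regular ones. If each $\zeta_k$ is multiplied by a constant $\kappa_k\neq0$, then
\begin{equation}\label{scale}
V\mapsto DV,\qquad \Sigma\mapsto D\Sigma D,\qquad D={\rm diag}(\kappa_k^{-m}),
\end{equation}
so $\det T(0)$ is multiplied by a positive number.

\subsection{Comparison formulas}

The determinant $\det(\Delta_\sharp-\lambda)$ is defined by $\zeta$-regularization for $\lambda$ below the spectrum, and then by analytic continuation. Put
\[
{\det}^*\Delta_\sharp=\lim_{\lambda\to0}(-\lambda)^{-\dim\Ker\Delta_\sharp}\det(\Delta_\sharp-\lambda),
\]
and similarly for $\Delta_F$. Negative eigenvalues thus contribute their signs.

We use two results of \cite{HK1}. First \cite[\S4.1]{HK1}, as $\lambda\to-\infty$ the matrix $T(\lambda)$ is diagonal up to $O(|\lambda|^{-\infty})$, and both diagonal entries with index $(k,m)$ are
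\begin{equation}\label{asy}
-\frac{\Gamma(1-\nu)}{4^{\nu}\,\Gamma(1+\nu)}(-\lambda)^\nu+O(|\lambda|^{-\infty}),\qquad \nu=\nu_{km}:=\frac m{B_k}.
\end{equation}
Second \cite[Theorems 1 and 2]{HK1}, if $\det(-T_\sharp(\lambda))\sim c\,(-\lambda)^\kappa$ as $\lambda\to-\infty$, then
\begin{equation}\label{HK}
\det(\Delta_\sharp-\lambda)=c^{-1}\det(-T_\sharp(\lambda))\det(\Delta_F-\lambda).
\end{equation}
By \eqref{asy}, the constant $c^{-1}$ equals
\[
C_{\rm hol}=\prod_{(k,m)}\frac{4^{\nu_{km}}\Gamma(1+\nu_{km})}{\Gamma(1-\nu_{km})}
\qquad\text{or}\qquad C_{\rm sing}=C_{\rm hol}^2 .
\]
Below, $\det'$ is the product of the nonzero eigenvalues, and empty products equal $1$.

\begin{thm}\label{t1}
Let $X$ be any polyhedral surface and let $\sharp={\rm sing}$ or ${\rm hol}$. Choose a basis $u_1,\dots,u_d$ of the zero modes of $\Delta_\sharp$ with mean zero, such that the vectors $\Gamma_-u_j$ are orthonormal. Then
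\begin{equation}\label{comp}
{\det}^*\Delta_\sharp=C_\sharp\;{\det}'(-T_\sharp(0))\;\det\big(\langle u_i,u_j\rangle\big)_{i,j=1}^d\;{\det}^*\Delta_F .
\end{equation}
Here $T(0)$ is given by \eqref{T0}, and ${\det}'(-T_{\rm hol}(0))={\det}'(V^*V)$.
\end{thm}

\begin{proof}
By \eqref{ker}, $u_j=G_{x_j}(0)$ for an orthonormal basis $x_1,\dots,x_d$ of $\Ker T_\sharp(0)$. Complete it to an orthonormal basis of eigenvectors of $T_\sharp(0)$. In this basis the first $d$ columns of $T_\sharp(\lambda)$ are divisible by $\lambda$, so
\[
\det(-T_\sharp(\lambda))=(-\lambda)^d\,{\det}'(-T_\sharp(0))\,\det\big(\langle T'_\sharp(0)x_i,x_j\rangle\big)+O(\lambda^{d+1}).
\]
Insert \eqref{gram}, divide \eqref{HK} by $(-\lambda)^{d+1}$ and let $\lambda\to0$. The last assertion holds because $\bar VV^t$ and $V^*V$ have the same nonzero eigenvalues.
\end{proof}

The remaining factor ${\det}^*\Delta_F$ is computed in \cite{Kok}.

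\begin{Remark}
For one conical point of angle $6\pi$ we get $C_{\rm hol}=8/9$, whereas the arXiv version of \cite{KL} has $2\pi^2/27$. The difference comes from the normalization of the Bessel functions in its Proposition 7.

The value $8/9$ can be checked independently. Let the metric be $|\omega|^2$, so that $\omega=3\zeta^2d\zeta$. Let $v=(v_0+O(\zeta^2))d\zeta$ be a unit holomorphic differential orthogonal to $\omega$. Then ${\det}'(V^*V)=\pi|v_0|^2$. The zero mode $v/\omega$ has mean zero, norm one and principal part $v_0/(3\zeta^2)$. Hence the Gram determinant in \eqref{comp} is $9/(8\pi|v_0|^2)$, and \eqref{comp} gives ${\det}^*\Dh=\frac98C_{\rm hol}{\det}^*\Delta_F$. On the other hand, for such metrics $\Dh$ and $\Delta_F$ have the same nonzero spectrum, by an observation of Hillairet (see \cite{HK2} and \cite[\S3]{KL}). This forces $C_{\rm hol}=8/9$.
\end{Remark}

\section{Kernel of the singular extension on a generic polyhedral surface}

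\subsection{Surfaces with a mirror symmetry}

Suppose that $X$ is the double of a compact bordered Riemann surface $\Pi$. Suppose also that the points $P_k$ with $n_k\ge1$ lie on $\partial\Pi$, and that near each of them the reflection is $\zeta_k\mapsto\bar\zeta_k$ and $\Pi=\{\Im\zeta_k\ge0\}$. We call these points marked. If $\Pi$ is flat with piecewise geodesic boundary, the distinguished parameters can be chosen in this way.

Write $\zeta_k=re^{i\theta}$ and let $x\in\mathbb R^N$. The harmonic function on $X$ with singular parts $\sum_m x_{km}m^{-1/2}r^{-m}\cos m\theta$ is even. The coefficients of $m^{-1/2}r^m\cos m\theta$ in its expansions form a vector $T^+(\Pi)x$. Using sines and odd functions instead, we define $T^-(\Pi)$. The real symmetric matrices $T^\pm(\Pi)$ represent the restrictions of $T(0)$ to the invariant subspaces $\mathfrak A=\pm\mathfrak H$. Hence
\[
\det T(0)=\det T^+(\Pi)\,\det T^-(\Pi).
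\]
If $g=0$, then $T^+(\Pi)=-\Sigma$ by \eqref{T0}. The next lemma is a form of Dirichlet--Neumann bracketing.

\begin{lem}\label{mono}
Let $\Pi$ and $\Pi'$ be two such surfaces with the same orders $n_k$. Suppose that the interior of $\Pi$ embeds holomorphically in the interior of $\Pi'$, that the embedding is the identity in the parameters $\zeta_k$ near the marked points, and that its image is not dense. Then, as quadratic forms,
\[
T^+(\Pi')<T^+(\Pi),\qquad T^-(\Pi')>T^-(\Pi).
\]
\end{lem}

\begin{proof}
Fix $x\neq0$, and let $u$ be the corresponding even or odd harmonic function. Let $\phi$ be the sum of its singular parts multiplied by radial cut-off functions. We take these supported in small half-discs common to $\Pi$ and $\Pi'$. The function $F=\nabla^2\phi$ is smooth and vanishes near the marked points. All the integrals below are conformally invariant.

The function $w=u-\phi$ solves $-\nabla^2w=F$ with the Neumann condition in the even case and the Dirichlet condition in the odd case. It therefore minimizes
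\[
J_\Pi(w)=\int_\Pi\big(|\nabla w|^2-2Fw\big)
\]
over $H^1(\Pi)$ or $H_0^1(\Pi)$ respectively, and $\min J_\Pi=-\int Fw$. Apply Green's formula outside small half-discs around the marked points. The half-circles contribute
\[
\int_\Pi(w\nabla^2\phi-\phi\nabla^2w)=\sum_k\int_0^\pi(\phi\,\partial_rw-w\,\partial_r\phi)\,r\,d\theta=\pi\langle T^\pm(\Pi)x,x\rangle .
\]
Consequently
\begin{equation}\label{var}
\pi\langle T^\pm(\Pi)x,x\rangle=\int\phi F-\min J_\Pi ,
\end{equation}
and the first term on the right is the same for $\Pi$ and $\Pi'$.

Let $w'$ be the minimizer for $\Pi'$. Outside $\Pi$ it coincides with a nonconstant harmonic function on the connected surface $\Pi'$ minus the marked points. So it is not constant on any open subset of $\Pi'\setminus\Pi$. In the even case this gives
\[
\min J_\Pi\le J_\Pi(w'|_\Pi)=\min J_{\Pi'}-\int_{\Pi'\setminus\Pi}|\nabla w'|^2<\min J_{\Pi'}.
\]
In the odd case, the extension of $w$ by zero lies in $H_0^1(\Pi')$ and differs from the unique minimizer $w'$. Hence $\min J_{\Pi'}<\min J_\Pi$. Now use \eqref{var}.
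\end{proof}

\begin{prop}\label{nested}
Let $\Pi_t$ be a family of such surfaces, indexed by an interval and strictly nested in the sense of Lemma \ref{mono}. Then $\det T(0)$ vanishes on the double of $\Pi_t$ for at most $2N$ values of $t$.
\end{prop}

\begin{proof}
By the min-max principle, each of the $2N$ ordered eigenvalues of $T^+(\Pi_t)$ and $T^-(\Pi_t)$ is strictly monotone in $t$.
\end{proof}

\subsection{A model local parameter}

The following positivity statement is related to the half-plane form of the Grunsky inequalities (cf.\ \cite{FG}). We deduce it from Lemma \ref{mono}.

\begin{lem}\label{model}
Let $b>0$ and $B=b+1$. On the Riemann sphere with coordinate $w$, mark the point $0$ and take the local parameter
\[
\xi(w)=\Big(B\int_0^w\tau^be^\tau d\tau\Big)^{1/B}=w+O(w^2).
\]
Then the corresponding matrix $\Sigma$, of any order $n$, is positive definite.
\end{lem}

\begin{proof}
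Let $\Pi_0$ be the infinite flat sector of angle $\pi B$, uniformized by the half-plane $\Im\zeta\ge0$, with its vertex marked. For it $\Sigma=0$. For $a>0$, glue an infinite sector of angle $\pi a$ to $\Pi_0$ along the half-line $\zeta\le-1$, with the new vertex at $\zeta=-1$. The resulting polygon $\Pi_a$ has two vertices, of angles $\pi B$ and $\pi(1+a)$, joined by a side of length one. Adding the point at infinity makes it conformally a closed disc.

The polygons $\Pi_a$ increase with $a$. Since $\Sigma=-T^+$, Lemma \ref{mono} gives
\[
\Sigma(\Pi_a)>\Sigma(\Pi_1)>0\qquad\text{for }a>1.
\]
By the Schwarz--Christoffel formula, $\Pi_a$ is the half-plane $\Im w\ge0$ with
\[
\zeta^B=\ell_a^{-1}\int_0^w\tau^b(1+\tau/a)^a\,d\tau,\qquad \ell_a=\int_0^a\tau^b(1-\tau/a)^a\,d\tau .
\]
As $a\to\infty$ we have $\ell_a\to\Gamma(B)$. So $\zeta(w)$ converges, uniformly near $0$, to a positive multiple of $\xi(w)$. The matrix $\Sigma$ of the limiting parameter is at least $\Sigma(\Pi_1)>0$, and \eqref{scale} finishes the proof.
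\end{proof}

\subsection{Moving the conical points}

Fix $X$ and the numbers $b_k$. If the metric is $\rho|dz|^2$, then $\cA=\partial\log\rho$ is a meromorphic affine connection with residue $b_k$ at $P_k$. Let $z$ be a coordinate centred at $P_k$, and write $\cA=(b_k/z+\alpha(z))\,dz$. The distinguished parameter is a constant multiple of
\begin{equation}\label{zt}
\tilde\zeta_k=\Big(B_k\int_0^z\tau^{b_k}\exp\Big(\int_0^\tau\alpha\Big)d\tau\Big)^{1/B_k}=z+O(z^2).
\end{equation}
By \eqref{scale}, we may use $\tilde\zeta_k$ to decide whether $\det T(0)=0$.

The form $\Omega_{p-p_0}(z)=\int_{p_0}^p\Theta(z,\cdot)$ is the differential of the third kind with residues $1$ at $p$ and $-1$ at $p_0$, and with imaginary periods. When $P_k$ moves from $p_0$ to $p$, the uniqueness of the flat metric shows that $\log\rho$ changes by $2b_k\Re\int\Omega_{p-p_0}$ plus a constant. Hence
\begin{equation}\label{move}
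\cA\ \longmapsto\ \cA+b_k\int_{p_0}^p\cS(z,\cdot)+\pi b_k\sum_iv_i(z)\,\overline{\int_{p_0}^pv_i}\,.
\end{equation}
In particular, the condition $\det T(0)=0$ is locally a real-analytic equation for $(P_1,\dots,P_M)$.

\begin{prop}\label{g0}
If $g=0$, then $\det T(0)\ne0$ for some position of the conical points.
\end{prop}

\begin{proof}
Since $\sum b_k=-2$ and $b_k>-1$, at least three of the $b_k$ are negative. Place all the points on the real axis so that two points with negative $b_k$ are neighbours. The upper half-plane is then a flat polygon with angles $\pi B_k$, and one of its sides joins two vertices with angles less than $\pi$. These two vertices are not marked.

Cut off a thin trapezoid of height $t$ along this side. The remaining polygons have the same angles, are strictly nested, and coincide near the marked points. Their doubles are flat spheres with the prescribed conical angles, so Proposition \ref{nested} applies.
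\end{proof}

\begin{prop}\label{g1}
If $g\ge1$, then for any fixed $P_2,\dots,P_M$ there is a position of $P_1$ with $\det T(0)\neq0$.
\end{prop}

\begin{proof}
\emph{Step 1: separating $P_1$ from its conjugate.} Fix a holomorphic differential $v\ne0$. Let $Y$ be $X$ with $P_2,\dots,P_M$ and the zeros of $v$ removed, and let $\tilde Y$ be its universal cover. For $p\in\tilde Y$, let $\cA_p$ be the connection obtained by placing $P_1$ at the projection of $p$. Near that point use the coordinate $z=\int_pv$. Near the other $P_k$ fix arbitrary coordinates.

For $p,q\in\tilde Y$ put
\[
\cA_{p,q}=\cA_p+\pi b_1\sum_iv_i\,\overline{\int_p^qv_i}\,.
\]
This connection has the same poles and residues as $\cA_p$. By \eqref{move}, it is holomorphic in $p$ and antiholomorphic in $q$. The same is therefore true of the parameters \eqref{zt} built from it, and of the matrices $V(p,q)$, $\Sigma(p,q)$ computed in these parameters. Hence
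\[
\Phi(p,q)=\det\begin{pmatrix}\overline{V(q,p)}\,V(p,q)^t&\overline{\Sigma(q,p)}\\[2pt] \Sigma(p,q)&V(p,q)\,\overline{V(q,p)}^{\,t}\end{pmatrix}
\]
is holomorphic in $p$ and antiholomorphic in $q$. Moreover, $\Phi(p,p)$ is a positive multiple of $\det T(0)$. If $\det T(0)$ vanished for all $P_1$, then $\Phi$ would vanish on the diagonal, and hence on all of $\tilde Y\times\tilde Y$. So it is enough to find one pair with $\Phi(p,q)\neq0$.

\emph{Step 2: winding around a cycle.} Fix $p$. To a loop $\gamma$ in $Y$ based at the projection of $p$ assign the differential
\[
\eta=\pi b_1\sum_iv_i\,\overline{\oint_\gamma v_i}\,.
\]
These differentials form a lattice of full rank in the space of holomorphic differentials. Since $g\ge1$, the differentials vanishing at a given point form a proper subspace. A lattice of full rank is not covered by finitely many proper subspaces, so we can choose $\gamma$ with $\eta(P_k)\ne0$ for all $k$. Let $q_t$ be obtained from $p$ by going $t$ times around $\gamma$. Then
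\[
\cA_{p,q_t}=\cA_p+t\eta,\qquad \cA_{q_t,p}=\cA_p-t\eta .
\]

\emph{Step 3: the limit $t\to\infty$.} Write $\eta=\eta_k\,dz$ at $P_k$. For the connection $\cA_p\pm t\eta$, introduce the coordinate $w=\pm t\eta_kz$ and replace $\tilde\zeta_k$ by $\pm t\eta_k\tilde\zeta_k$. By \eqref{scale}, this multiplies $\Phi(p,q_t)$ by a nonzero number.

For bounded $w$ we have $\int_0^z(\alpha\,dz\pm t\eta)=w+O(t^{-1})$. Thus the new parameter at a point with $b_k>0$ converges to the parameter $\xi(w)$ of Lemma \ref{model}, with $b=b_k$. In the coordinates $w$, the differentials $v_i$ are $O(t^{-1})$. Also
\[
\cS=\Big(\frac{\delta_{kl}}{(w-w')^2}+O(t^{-2})\Big)dw\,dw'\qquad\text{near }(P_k,P_l).
\]
So both rescaled matrices $V$ tend to zero. Both rescaled matrices $\Sigma$ tend to the direct sum $\Sigma_\infty$ of the positive definite matrices of Lemma \ref{model}. The rescaled determinant tends to $(-1)^N(\det\Sigma_\infty)^2\ne0$. Hence $\Phi(p,q_t)\ne0$ for large $t$.
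\end{proof}

\subsection{The conjecture in all genera}

Let $\mathcal H(b_1,\dots,b_M)$ be the stratum of pairs $(X,\omega)$, where $g\geq2$ and $\omega$ is a holomorphic differential with zeros of orders $b_k\ge1$. The metrics $|\omega|^2$ are not generic among all polyhedral metrics, so they need a separate argument. It uses the following fact, proved in the Appendix.

\begin{prop}\label{real}
Every connected component of every stratum contains a surface which is the double of a flat surface $\Pi$ with piecewise geodesic boundary, such that all zeros of $\omega$ lie on $\partial\Pi$ and some component of $\partial\Pi$ is a horizontal closed geodesic containing no zeros.
\end{prop}

We call a property \emph{generic} if it holds outside a proper real-analytic subset of a connected parameter space. Such a subset is closed, nowhere dense and of measure zero.

\begin{thm}\label{t2}
The equivalent conditions $\det T(0)\neq0$ and $\Ker\Ds=\C$ hold in each of the following cases:
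\begin{enumerate}
\item[\rm(a)] for every compact Riemann surface $X$, every admissible $b_1,\dots,b_M$, and generic $(P_1,\dots,P_M)$;
\item[\rm(b)] for every $X$ of genus $g\ge1$, every admissible $b_1,\dots,b_M$, every $P_2,\dots,P_M$, and generic $P_1$;
\item[\rm(c)] for the metric $|\omega|^2$, where $(X,\omega)$ is generic in any connected component of any stratum.
\end{enumerate}
Whenever they hold, ${\det}^*\Ds=C_{\rm hol}^2\,\det T(0)\,{\det}^*\Delta_F$.
\end{thm}

\begin{proof}
The equivalence is \eqref{ker}, and the last formula is \eqref{comp} with $d=0$. In (a) and (b) the parameter spaces are connected and the equation $\det T(0)=0$ is real-analytic. By Propositions \ref{g0} and \ref{g1}, it does not hold identically.

In (c), the normalized holomorphic differentials, the period matrix, the canonical bidifferential and the parameters $\zeta_k=(\int_{P_k}\omega)^{1/B_k}$ depend holomorphically on local coordinates on the stratum. By \eqref{T0}, $\det T(0)$ is therefore real-analytic. Take $\Pi$ from Proposition \ref{real}, and attach a flat cylinder of height $t\geq0$ to its boundary circle without zeros. This gives a strictly nested family $\Pi_t$. The doubles form a continuous path in the given component. By Proposition \ref{nested}, $\det T(0)\ne0$ at all but finitely many points of this path.
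\end{proof}

The case $g=2$, $M=1$ of (a) proves the conjecture of \cite{KL}, and does so on each Riemann surface separately.

\section{Genus two polyhedral surfaces with one conical point}

Let $g=2$, and let $P$ be the only conical point. Then $B_1=3$, $N=2$ and $C_{\rm hol}=8/9$. By \eqref{bound}, $\dim\Ker\Ds\le3$ if $P$ is not a Weierstrass point, and $\dim\Ker\Ds\le4$ if it is.

\subsection{The matrix $T(0)$ at a Weierstrass point}

If $P$ is a Weierstrass point, we can write $X$ and its metric $|\omega|^2$ as
\begin{equation}\label{curve}
y^2=f(x)=x^5+f_3x^3+f_2x^2+f_1x+f_0,\qquad \omega=-\frac32\,\frac{dx}{y},
\end{equation}
with $f$ square-free and $P$ at infinity. For polynomials $q,r$ with $\deg q\le2$ and $\deg r\le1$ put
\[
(q,r)=\lim_{R\to\infty}\int_{|x|<R}\frac{q\,\bar r}{|f|}\,d^2x .
\]
The limit exists. Indeed, at infinity the integrand is ${\rm const}\cdot x^2\bar x|x|^{-5}+O(|x|^{-3})$, and the first term has mean zero on circles. The form is positive definite on polynomials of degree at most one. So there are unique monic polynomials $q_1$, $q_2$ of degrees $1$, $2$ that are orthogonal to all polynomials of lower degree. Define $\beta>0$ and $s\in\C$ by
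\[
\beta=\frac{2\pi}{(q_1,q_1)},\qquad q_2=x^2+sx+{\rm const}.
\]

\begin{prop}\label{blocks}
For the surface \eqref{curve}, $-T(0)$ is the direct sum of the blocks
\[
\begin{pmatrix}\beta&\bar s\\ s&\beta\end{pmatrix}\quad(m=1)\qquad\text{and}\qquad
\frac17\begin{pmatrix}0&\bar f_3\\ f_3&0\end{pmatrix}\quad(m=2).
\]
\end{prop}

\begin{proof}
Put $x=t^{-2}$ and $y=t^{-5}(1+f_3t^4+O(t^6))^{1/2}$. Then $\omega=3t^2(1-\frac12f_3t^4+O(t^6))\,dt$. From $\omega=d(\zeta^3)$ we get
\[
\zeta=t\Big(1-\frac{f_3}{14}t^4+O(t^6)\Big),\qquad x=\zeta^{-2}-\frac{f_3}7\zeta^2+O(\zeta^4).
\]
The hyperelliptic involution acts by $\zeta\mapsto-\zeta$, so $T(0)$ does not mix $m=1$ with $m=2$. The harmonic function with singular part $\zeta^{-2}$ is $x+{\rm const}$. This gives the second block.

For the first block, note that
\begin{equation}\label{forms}
\frac{x^j\,dx}{2y}=-\zeta^{2-2j}\big(1+O(\zeta^4)\big)\,d\zeta .
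\end{equation}
By \eqref{T0}, the diagonal entry is $\pi\sum|v_i(P)|^2$, which is the maximum of $\pi|v(P)|^2/\|v\|^2$ over holomorphic $v\neq 0$. For $v=(x+c)\,dx/(2y)$ we have $|v(P)|=1$ and $\|v\|^2=\frac12(x+c,x+c)$. The maximum is therefore $\beta$.

Let $G$ be the harmonic function with singular part $1/\zeta$ that is odd under the involution. Then $\partial G=q(x)\,dx/(2y)$ for a monic quadratic polynomial $q$. For holomorphic $v$, Stokes' formula gives
\[
\int_{|x|<\epsilon^{-2}}\partial G\wedge\bar v=-\oint_{|t|=\epsilon}G\,\bar v\longrightarrow0\qquad(\epsilon\to0),
\]
because $G=1/t+O(|t|)$ and $\oint t^{-1}\bar t^{\,j}d\bar t=0$ for $j\geq0$. Hence $q=q_2$. By \eqref{forms}, $\partial G=(-\zeta^{-2}-s+O(\zeta^2))\,d\zeta$. So the off-diagonal entry is $s$.
\end{proof}

\subsection{All possible dimensions of the kernel}

\begin{lem}\label{signs}
The function $|s|-\beta$ takes both signs on the square-free polynomials \eqref{curve} with $f_3=0$.
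\end{lem}

\begin{proof}
For $f=x^5+1$ the weight $1/|f|$ is invariant under rotation by $2\pi/5$. Hence $q_2=x^2$ and $|s|=0<\beta$.

For the opposite sign put $q_*=x^2-2x+6$ and
\[
f=q_*^2\,(x+4)+\epsilon=x^5+40x^2-60x+144+\epsilon .
\]
This polynomial is square-free for small $\epsilon>0$. For $\deg r\le1$, let $|r|$ be the Euclidean norm of the coefficients of $r$, and let $\mu(\epsilon)=\min_{|r|=1}(r,r)$. No nonzero $r$ vanishes at both roots of $q_*$, so $\int|r|^2|q_*^2(x+4)|^{-1}d^2x=\infty$. By Fatou's lemma and compactness of the sphere $|r|=1$, we get $\mu(\epsilon)\to\infty$ as $\epsilon\to0$. In particular $\beta\le2\pi/\mu\to0$.

Next, $|(q_*,r)|\le C|r|$ with $C$ independent of $\epsilon$. Near infinity this follows from the expansion of the integrand given above. Near $x=-4$ it holds because the root of $f$ there stays simple. Near a root of $q_*$, use the coordinate $w=q_*\sqrt{x+4}$ and then put $W=w^2$. The integral is bounded by $|r|$ times a constant multiple of
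\[
\int_{|w|<1}\frac{|w|\,d^2w}{|w^2+\epsilon|}=\frac12\int_{|W|<1}\frac{d^2W}{|W|^{1/2}\,|W+\epsilon|}.
\]
This is uniformly bounded, by H\"older's inequality with exponents $3$ and $3/2$.

Now write $q_2=q_*+r$. Orthogonality gives $\mu|r|^2\le(r,r)=-(q_*,r)\le C|r|$. Thus $r\to0$ and $s\to-2$. So $|s|>\beta$ for small $\epsilon$.
\end{proof}

\begin{thm}\label{t3}
On a polyhedral surface of genus two with one conical point, $\dim\Ker\Ds\le4$. Equality is possible only if the conical point is a Weierstrass point. For the surface \eqref{curve}, the dimension is given by the table
\[
\begin{array}{c|cc}
&|s|\ne\beta&|s|=\beta\\ \hline
f_3\neq0&1&2\\
f_3=0&3&4
\end{array}
\]
and all four cases occur. In the first of them,
\begin{equation}\label{g2}
{\det}^*\Ds=\Big(\frac8{63}\Big)^2|f_3|^2\,\big(|s|^2-\beta^2\big)\,{\det}^*\Delta_F .
\end{equation}
\end{thm}

\begin{proof}
The bounds are \eqref{bound}. The table follows from Proposition \ref{blocks} and \eqref{ker}. Formula \eqref{g2} follows from Theorem \ref{t1}, since $\det T(0)=|f_3|^2(|s|^2-\beta^2)/49$.

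The square-free polynomials with $f_3=0$ form a connected set, and so do those with $f_3\ne0$. Indeed, each set is the complement of a complex hypersurface in an affine space. The continuous function $|s|-\beta$ takes both signs on the first set by Lemma \ref{signs}. By a small perturbation it takes both signs on the second set too. Hence it has zeros on both sets.
\end{proof}

\begin{Remark}
The proof shows that $\det T(0)$ takes both signs. Its zero set therefore disconnects the moduli space of pairs $(X,P)$ and has real codimension one. In particular, this exceptional set is not contained in a proper complex subvariety. The example of \cite{KL} is the surface $y^2=x^5+1$, up to scaling. In higher genus we make no claim that the bound \eqref{bound} is sharp.
\end{Remark}

\section{Appendix}

Here we prove Proposition \ref{real}. We use the classification of Kontsevich and Zorich \cite[Theorems 1 and 2]{KZ}, which can be stated as follows.
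\begin{itemize}
\item Each of $\mathcal H(2g-2)$ and $\mathcal H(g-1,g-1)$ has one hyperelliptic component. Every surface in it has an involution taking $\omega$ to $-\omega$. For $g=2$ there are no other components.
\item For $g\ge3$, a stratum with some odd $b_k$ has exactly one non-hyperelliptic component.
\item For $g\geq3$, a stratum with all $b_k$ even has one non-hyperelliptic component of odd spin parity. If $g\ge4$, it also has one of even parity. It has no other non-hyperelliptic components.
\end{itemize}
The parity is given by \cite[formula (4)]{KZ}:
\begin{equation}\label{arf}
\sum_{j=1}^g(\ind\alpha_j+1)(\ind\delta_j+1)\pmod 2 .
\end{equation}
Here $\alpha_j,\delta_j$ are smooth simple closed curves that avoid the zeros and form a symplectic basis, and $2\pi\ind$ is the total turning of the tangent vector in the flat structure.

\medskip
{\bf Step 1. Hyperelliptic components.} Take $y^2=f(x)$ and $\omega=dx/y$, where $f$ is monic of degree $2g+1$ or $2g+2$ with simple real roots. The real locus consists of $g+1$ ovals, so it divides $X$ into two mirror halves. The zeros of $\omega$ are the points at infinity, and they are real. An oval lying over a bounded interval is a horizontal closed geodesic without zeros.

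\medskip
{\bf Step 2. A construction from chord diagrams.} The following is a mirror symmetric version of the separatrix diagrams of \cite{KZ}. Let $g\geq3$. Place $P_1,\dots,P_M$ in this order on the boundary of a disc. At each $P_k$ draw $b_k$ short arc ends pointing into the disc. Number these ends $1,\dots,2g-2$ along the boundary, starting at $P_1$. Join them by $g-1$ non-crossing arcs according to one of the pairings
\[
{\rm(I)}\quad(1\,2)(3\,4)(5\,6)\cdots,\qquad\qquad
{\rm(II)}\quad(1\,4)(2\,3)(5\,6)(7\,8)\cdots .
\]
Pairing (II) will be used only when $g\ge4$ and all $b_k$ are even.

The arcs cut the disc into $g$ faces. Call the face containing the boundary segment from $P_M$ to $P_1$ the root. Colour the faces black and white so that the root is black and faces sharing an arc have different colours. There is one black face in case (I), and there are two in case (II).

Give the edges (the arcs and the boundary segments) rationally independent positive lengths. Replace each face by a flat cylinder of height one, with one boundary circle glued along the boundary of the face and the other left free. We obtain a flat sphere $\Pi$ with $g+1$ holes. The points $P_k$ lie on its outer boundary, with angles $\pi(b_k+1)$. The $g$ free circles are closed geodesics.

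Orient the boundaries of the black faces counterclockwise and those of the white faces clockwise. These orientations agree on each arc. They define a parallel vector field on $\Pi\setminus\{P_k\}$ tangent to the boundary, which we declare horizontal. So the double $X$ of $\Pi$ is a translation surface in $\mathcal H(b_1,\dots,b_M)$, of the form required in Proposition \ref{real}. It remains to find the component in which it lies.

\medskip
{\bf Step 3. The component is not hyperelliptic.} The maximal horizontal cylinders of $X$ are the doubles of the $g$ cylinders above. By rational independence, the root cylinder is the only one with its circumference. An involution taking $\omega$ to $-\omega$ would therefore preserve it and act on it as a rotation by $\pi$. The cyclic sequence of saddle connection lengths on its top would then be the reverse of the sequence on its bottom.

By mirror symmetry, these two sequences are equal. Their entries are distinct. There are at least $g\geq 3$ of them in case (I), and at least $g-1\geq3$ in case (II). A cyclic sequence of three or more distinct numbers differs from its reverse. So there is no such involution.

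\medskip
{\bf Step 4. The parity.} Let all $b_k$ be even. Each boundary segment of the disc then comes after an even number of arc ends, so it belongs to a black face.

Let $\alpha_j$ be the free circles; they have index $0$. Join them to the outer boundary by disjoint smooth simple paths in $\Pi$ which avoid the $P_k$ and are perpendicular to $\partial\Pi$ at both ends. The doubles $\delta_j$ of these paths complete the $\alpha_j$ to a symplectic basis. The turning of $\delta_j$ is twice that of the path.

In each cylinder of $\Pi$ consider the direction from the free circle to the glued one. It is one vertical direction in all black cylinders, and the opposite one in all white cylinders. The $j$-th path starts in the direction belonging to the $j$-th cylinder, and ends in the black direction. Its turning is thus $0$ modulo $2\pi$ if the $j$-th face is black, and $\pi$ modulo $2\pi$ if it is white. Hence $\ind\delta_j$ is even exactly for the black faces. By \eqref{arf}, the parity is the number of black faces modulo $2$. It is odd in case (I) and even in case (II).

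Together with Step 1, this gives a surface in every connected component. \hfill$\square$

\end{document}
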